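\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\PL}{\mathrm{PL}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Spin hypersurfaces and the triangulation of $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed topological $5$-manifold can be triangulated if and only if its first Stiefel--Whitney class is dual to a spin hypersurface. Equivalently, the manifold is the union of an orientable open set and an open set on which $w_2$ vanishes. This expresses the Galewski--Stern obstruction in terms of the homotopy class of the pair $(w_1,w_2)$. The same condition, together with the vanishing of the primary obstruction, characterises the $5$-dimensional Poincar\'e complexes whose Spivak fibration reduces to a vector bundle.
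\end{abstract}

\maketitle

\section{Introduction}

A topological manifold is called \emph{triangulable} if it is homeomorphic to a simplicial complex. The triangulation need not be combinatorial. Unless we say otherwise, manifolds are topological, $5$-manifolds are connected, Poincar\'e complexes are finite and connected, and homology and cohomology have coefficients in $\Z/2$.

By work of Galewski--Stern \cite{GS79,GS80}, Matumoto \cite{Mat} and Manolescu \cite{Man}, a closed $5$-manifold $M$ is triangulable exactly when $\Sq^1\ks(M)=0$, where $\ks(M)\in H^4(M)$ is the Kirby--Siebenmann class, and this condition can fail. The class $\ks(M)$ is not a homotopy invariant, but $\Sq^1\ks(M)$ is. This raises the problem of finding an explicit property of the homotopy type that decides triangulability. We solve it using only the first two Stiefel--Whitney classes.

Write $K_i:=K(\Z/2,i)$. We call a pair of classes $a\in H^1(X)$, $b\in H^2(X)$ \emph{separable} if the map
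\[
(a,b)\colon X\to K_1\times K_2
\]
is homotopic to a map into $K_1\vee K_2$. A \emph{hypersurface} in a closed $5$-manifold is a closed, locally flat, $4$-dimensional submanifold. It may be empty, disconnected or one-sided. It is \emph{dual to $w_1$} if its mod $2$ fundamental class is Poincar\'e dual to $w_1$.

\begin{thm}\label{thm:main}
For a closed $5$-manifold $M$ the following are equivalent.
\begin{enumerate}
\item[(i)] $M$ is triangulable.
\item[(ii)] $M$ contains a spin hypersurface dual to $w_1(M)$.
\item[(iii)] $M=U\cup V$ for open sets with $w_1(U)=0$ and $w_2(V)=0$.
\item[(iv)] The pair $(w_1(M),w_2(M))$ is separable.
\end{enumerate}
If $M$ is smooth, then the hypersurface in \textup{(ii)} can be chosen to be smooth.
\end{thm}

A separable pair has vanishing cup product. The Wu formula gives $w_1w_2=0$ on every closed $5$-manifold, so Theorem~\ref{thm:main} says that this relation can be realised by disjoint supports precisely on the triangulable ones. There is no such result for smooth $6$-manifolds, since $w_1w_2\neq0$ on $\CP^2\times\RP^2$.

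Condition (iv) pulls back along arbitrary maps, so we obtain a strengthening of homotopy invariance in which no assumption is made on the degree.

\begin{cor}\label{cor:maps}
Let $f\colon M\to M'$ be any map of closed $5$-manifolds with $f^*w_i(M')=w_i(M)$ for $i=1,2$. If $M'$ is triangulable, then so is $M$.
\end{cor}

We prove Theorem~\ref{thm:main} together with a result on Poincar\'e complexes. The Spivak fibration of a Poincar\'e complex $X$ has a vector bundle reduction if $\dim X\le3$, or if $\dim X=4$ and $X$ is orientable; see Hambleton \cite{Ham} and Land \cite{Lan}. In dimension four the only obstruction is the primary one, which we denote by
\[
e_1(X)\in H^3(X;\pi_2(G/O))=H^3(X).
\]
It can be nonzero for nonorientable $X$, by Hambleton--Milgram \cite{HM}. A second obstruction first appears in dimension five, and we identify when it vanishes.

\begin{thm}\label{thm:spivak}
The Spivak fibration of a $5$-dimensional Poincar\'e complex $X$ has a vector bundle reduction if and only if $e_1(X)=0$ and the pair $(w_1(X),w_2(X))$ is separable.
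\end{thm}

Here the $w_i(X)$ are the tangential classes. Neither condition can be omitted. The simply-connected complex of Gitler--Stasheff \cite{GiS} satisfies only the second, while a non-triangulable closed $5$-manifold satisfies only the first.

\begin{example}
Let $Z=\CP^2\#\overline{\CP}{}^2$, and let $*Z$ be the homotopy equivalent $4$-manifold with nonzero Kirby--Siebenmann invariant. The first has an orientation-reversing diffeomorphism. The second has an orientation-reversing homeomorphism, by Freedman's classification \cite[Section~10.1]{FQ}. Let $T$ and $T'$ be the respective mapping tori. The manifold $T'$ is Kronheimer's example of a non-triangulable $5$-manifold; see \cite{Man2}. In both cases the fibre is dual to $w_1$ and is not spin. By Theorem~\ref{thm:main}, the fibre of $T$ is homologous mod $2$ to a spin hypersurface, and the fibre of $T'$ is not.
\end{example}

Davis, Fowler and Lafont \cite{DFL} constructed non-triangulable closed aspherical manifolds in all dimensions at least six, leaving dimension five open. We do not settle that case. Theorem~\ref{thm:main} turns it into the following question about group cohomology.

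\begin{question}
If $\pi$ is the fundamental group of a closed aspherical $5$-manifold, is the pair $(w_1,w_2)$ separable on $B\pi$?
\end{question}

\subsection{Review of the triangulation obstruction}\label{sub:review}

Let $\Theta$ be the homology cobordism group of homology $3$-spheres and let $\mu\colon\Theta\to\Z/2$ be the Rochlin homomorphism. A closed manifold $M$ of dimension at least five is triangulable if and only if $\ks(M)$ lifts along $\mu$ to $H^4(M;\Theta)$ \cite{GS80,Mat}. Manolescu \cite{Man} proved that $\mu(\theta)=0$ whenever $2\theta=0$. We recall why, for a closed $5$-manifold, these results give
\begin{equation}\label{eq:GS}
M\text{ is triangulable}\iff \Sq^1\ks(M)=0.
\end{equation}
Note that $\Sq^1\ks(M)=w_1(M)\,\ks(M)$ by the Wu formula.

Suppose that $\ks(M)$ lifts to $H^4(M;\Theta)\cong H_1(M;\Theta^w)$. Push the lift forward along $w_1\colon M\to\RP^\infty$, to obtain an element
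\[
\theta\in H_1(\RP^\infty;\Theta^w)=\ker(2\colon\Theta\to\Theta).
\]
Then $\langle w_1\ks(M),[M]\rangle=\mu(\theta)=0$.

For the converse, let $X$ be any $5$-dimensional Poincar\'e complex. The group $H^5(X;\Z)$ is $\Z$ or $\Z/2$, so its $2$-torsion injects into $H^5(X)$. Therefore
\begin{equation}\label{eq:lift}
\text{every $x\in H^4(X)$ with $\Sq^1x=0$ lifts to $H^4(X;\Z)$.}
\end{equation}
An integral lift of $\ks(M)$ gives a lift to $\Theta$, by sending $1\in\Z$ to the Poincar\'e sphere.

\subsection{Relation to earlier work}

The homotopy invariance of the Bockstein of $\ks$ is classical and is usually attributed to Hollingsworth and Morgan; see \cite{BMM,Rud} for this circle of ideas. It rests on the structure of $G/\Top$, as do Lemmas~\ref{lem:top} and~\ref{lem:vector} below, which are standard. The interaction of $w_1$ and $w_2$ with Rochlin's theorem underlies Kreck's exotic nonorientable $4$-manifolds \cite{Kre}. The closest earlier work is that of Kasprowski and Powell \cite{KP}, who study for which fundamental groups and classes $w_1,w_2$ such examples exist.

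We are not aware of an earlier criterion of the kind given in Theorem~\ref{thm:main}. The main step is Proposition~\ref{prop:smooth}, which states that $(w_1,w_2)$ is separable on every closed smooth $5$-manifold. We prove it on the universal space for normal bundles constructed by Brown and Peterson \cite{BP}, where three test manifolds account for all the higher obstructions.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:sep} sets up the obstruction theory for separability. Section~\ref{sec:mfds} treats smooth $5$-manifolds and shows that a spin hypersurface forces $\Sq^1\ks$ to vanish. Theorems~\ref{thm:main} and~\ref{thm:spivak} are proved in Section~\ref{sec:proof}.

\section{Separating two cohomology classes}\label{sec:sep}

Replace the inclusion $K_1\vee K_2\to K_1\times K_2$ by a fibration
\[
F\to E\xrightarrow{\ q\ }K_1\times K_2 .
\]
A pair $(a,b)$ is separable if and only if the corresponding map lifts along $q$. The homotopy fibre of the inclusion of a wedge in a product is the join of the two loop spaces \cite{Gan}, so
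\[
F\simeq\Omega K_1*\Omega K_2\simeq S^0*\RP^\infty\simeq\Sigma\RP^\infty.
\]
Thus $F$ is simply-connected and $\pi_2(F)=\Z/2$. Its reduced integral homology groups are finite $2$-groups, and by Serre's theorem the same holds for its homotopy groups.

Let $(B,A)$ be a CW pair, let $g\colon B\to K_1\times K_2$ be a map, and let $s$ be a lift of $g|_A$. The primary obstruction to extending $s$ is a class $o(s)\in H^3(B,A)$. Two lifts $s_0,s_1$ of $g|_A$ have a primary difference $d(s_0,s_1)\in H^2(A)$, and
\begin{equation}\label{eq:diff}
o(s_0)-o(s_1)=\delta\, d(s_0,s_1),
\end{equation}
where $\delta$ is the coboundary map of the pair.

\begin{lemma}\label{lem:extend}
Suppose that $H^j(B,A)=0$ for all $j\ge4$. If $o(s)=0$, then $s$ extends to a lift of $g$.
\end{lemma}

\begin{proof}
The remaining obstructions lie in the groups $H^j(B,A;\pi_{j-1}(F))$ with $j\ge4$. The local coefficient systems are pulled back from $K_1\times K_2$, whose fundamental group is $\Z/2$. An involution of a nonzero finite abelian $2$-group fixes a subgroup of order two. Hence each of these systems has a finite filtration whose quotients are the constant system $\Z/2$. By induction on the length of the filtration, and the long exact coefficient sequence, all these obstruction groups vanish.
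\end{proof}

\begin{lemma}\label{lem:descend}
Let $f\colon Y\to X$ be a map of spaces of CW homotopy type that induces an isomorphism on mod $2$ cohomology. If $(f^*a,f^*b)$ is separable, then so is $(a,b)$.
\end{lemma}

\begin{proof}
Replace $f$ by the inclusion of a CW pair. All the relative mod $2$ cohomology groups vanish, so Lemma~\ref{lem:extend} applies to any lift over $Y$.
\end{proof}

A pair in which one class is zero is separable. We will need to know that when $a=0$ there is a choice of lift.

\begin{lemma}\label{lem:two}
For every CW complex $Y$ and every $b\in H^2(Y)$, the map $(0,b)\colon Y\to K_1\times K_2$ has two lifts $s_0,s_1$ with $d(s_0,s_1)=b$.
\end{lemma}

\begin{proof}
By naturality it suffices to treat the fundamental class of $Y=S^\infty\times K_2\simeq K_2$, the universal cover of $K_1\times K_2$. The pullback of $E$ to $Y$ is homotopy equivalent to the universal cover of $K_1\vee K_2$, which consists of $S^\infty$ with two copies of $K_2$ attached at antipodal points. Each copy maps to $Y$ by a homotopy equivalence, and so determines a section. These two sections send the generator of $\pi_2(Y)$ to different elements of $\pi_2(E)\cong\Z/2\oplus\Z/2$. Their primary difference is therefore the nonzero element of $H^2(Y)$.
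\end{proof}

\section{Separability on $5$-manifolds}\label{sec:mfds}

\subsection{Smooth manifolds}

Let $I_n\subseteq H^*(BO)$ be the ideal of classes that vanish on the stable normal bundle of every closed smooth $n$-manifold. We use the following theorem.

\begin{thm}[Brown--Peterson \cite{BP}]\label{thm:BP}
There are a space $BO/I_n$ and a map $\rho\colon BO/I_n\to BO$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\rho^*\colon H^*(BO)\to H^*(BO/I_n)$ is surjective with kernel $I_n$.
\item[(b)] For every closed smooth $n$-manifold $P$, the classifying map $P\to BO$ of the stable normal bundle lifts along $\rho$ up to homotopy.
\end{enumerate}
\end{thm}

Let $B$ be a CW model for $BO/I_5$. Let $w_i\in H^i(B)$ be the Stiefel--Whitney classes of the stable inverse of the bundle classified by $\rho$. Under a lift $P\to B$ as in (b), these pull back to the tangential classes $w_i(P)$. By (a) they generate the ring $H^*(B)$, and a polynomial in them is zero if and only if it vanishes on all closed smooth $5$-manifolds.

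Let $W=SU(3)/SO(3)$ be the Wu manifold, and put
\[
A:=\RP^4\sqcup\CP^2\sqcup W.
\]
Choose lifts as in (b) for $\RP^4\times S^1$, $\CP^2\times S^1$ and $W$. By restriction we obtain a map $A\to B$ that pulls $w_i$ back to the tangential classes of the three components. Using a mapping cylinder, we regard $(B,A)$ as a CW pair. Let $c\in H^2(A)$ be the class that is the generator on $\CP^2$ and is zero on the other two components.

\begin{lemma}\label{lem:relative}
We have $H^j(B,A)=0$ for $j\ge4$, and $H^3(B,A)\cong\Z/2$ is generated by $\delta c$.
\end{lemma}

\begin{proof}
The total Wu class of a closed $5$-manifold is $1+v_1+v_2$. The formula $w=\Sq(v)$ gives
\[
w_1=v_1,\qquad w_2=v_2+w_1^2,\qquad w_3=\Sq^1w_2,\qquad w_4=w_2^2+w_1^4,\qquad w_5=0.
\]
Every vector bundle satisfies $\Sq^1w_2=w_1w_2+w_3$, so $w_1w_2=0$. Applying $\Sq^1$ gives $w_1w_3=0$. Moreover $w_1^5=v_1w_1^4=\Sq^1(w_1^4)=0$. All these relations hold in $H^*(B)$, and $H^j(B)=0$ for $j>5$. Hence $H^j(B)$ is spanned by the following classes.
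\[
\begin{array}{c|cccc}
j&2&3&4&5\\\hline
&w_1^2,\ w_2&w_1^3,\ w_3&w_1^4,\ w_2^2&w_2w_3
\end{array}
\]

Now restrict to $A$. If $x$ generates $H^1(\RP^4)$, then $w(\RP^4)=(1+x)^5=1+x+x^4$. Also $w(\CP^2)=1+c+c^2$. The manifold $W$ is simply-connected, and its reduced cohomology has basis $z_2,z_3,z_2z_3$, where $z_i=w_i(W)$. Thus the classes in the table restrict to
\[
\begin{array}{c|cccc}
j&2&3&4&5\\\hline
&x^2,\ c+z_2&x^3,\ z_3&x^4,\ c^2&z_2z_3.
\end{array}
\]
In degrees $3$, $4$ and $5$ these form a basis of $H^j(A)$. So $H^j(B)\to H^j(A)$ is an isomorphism for all $j\ge3$. In degree two, $H^2(A)$ has basis $x^2,c,z_2$, so the cokernel has order two and is generated by $c$. The lemma follows from the long exact sequence of the pair.
\end{proof}

\begin{prop}\label{prop:smooth}
The pair $(w_1,w_2)$ is separable on $B$, and hence on every closed smooth $5$-manifold.
\end{prop}

\begin{proof}
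Let $g=(w_1,w_2)\colon B\to K_1\times K_2$. We have $w_2(\RP^4)=0$ and $w_1(W)=0$, so we may fix lifts of $g$ over these two components of $A$. On $\CP^2$ the pair is $(0,c)$, and Lemma~\ref{lem:two} provides two lifts with difference $c$. This gives lifts $s_0,s_1$ of $g|_A$ with $d(s_0,s_1)=c$.

By \eqref{eq:diff} and Lemma~\ref{lem:relative}, the classes $o(s_0)$ and $o(s_1)$ are the two distinct elements of $H^3(B,A)\cong\Z/2$. One of them is therefore zero. The corresponding lift extends over $B$, by Lemmas~\ref{lem:extend} and~\ref{lem:relative}. For a closed smooth $5$-manifold $P$, compose this extension with a map $P\to B$ from Theorem~\ref{thm:BP}(b).
\end{proof}

\subsection{Spin hypersurfaces}

We return to topological manifolds.

\begin{lemma}\label{lem:hyper}
For a closed $5$-manifold $M$, the implications \textup{(iv)}$\,\Rightarrow\,$\textup{(iii)}$\,\Rightarrow\,$\textup{(ii)} of Theorem~\ref{thm:main} hold. If $M$ is smooth, the hypersurface can be chosen to be smooth.
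\end{lemma}

\begin{proof}
Suppose that $g\colon M\to K_1\vee K_2$ represents $(w_1,w_2)$. For $i=1,2$ choose an open neighbourhood $O_i$ of $K_i$ in the wedge that deformation retracts onto $K_i$. Then $U:=g^{-1}(O_2)$ and $V:=g^{-1}(O_1)$ are as in (iii).

Now assume (iii), and let $\ell$ be the orientation line bundle of $M$. It is trivial over $U$. Multiply a unit section over $U$ by a continuous function on $M$ with zero set $M\setminus U$. This gives a section of $\ell$ whose zero set is the compact subset $M\setminus U$ of $V$. Perturb it to be transverse to the zero section, keeping it nonzero on the compact set $M\setminus V$. We use topological transversality \cite[Chapter~9]{FQ}, or smooth transversality if $M$ is smooth.

The new zero set is a hypersurface $N\subseteq V$, dual to $w_1(M)$, with normal bundle $\ell|_N$. Hence
\[
w(M)|_N=w(N)\,(1+w_1(M)|_N).
\]
In degree one this gives $w_1(N)=0$. In degree two it then gives $w_2(N)=w_2(M)|_N$, which vanishes because $N\subseteq V$. So $N$ is spin.
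\end{proof}

\begin{lemma}\label{lem:rochlin}
If a closed $5$-manifold $M$ contains a spin hypersurface $N$ dual to $w_1(M)$, then $\Sq^1\ks(M)=0$.
\end{lemma}

\begin{proof}
Cut $M$ open along $N$, to obtain a compact manifold $C$ whose boundary double covers $N$. Gluing two copies of $C$ along the covering involution of $\partial C$ produces the double cover of $M$ classified by the Poincar\'e dual of $[N]$. By assumption this is the orientation cover.

Orient $C$ as a submanifold of this cover. The deck transformation reverses the orientation of the cover and exchanges the two sides of $\partial C$. It therefore preserves the orientation of $\partial C$, which descends to an orientation of $N$. The signature of closed manifolds is multiplicative under finite covers, so
\[
2\sigma(N)=\sigma(\partial C)=0.
\]

For a closed spin $4$-manifold, the Kirby--Siebenmann invariant equals $\sigma/8$ modulo $2$ \cite[Section~10.2]{FQ}. Summing over the components of $N$, we find that $\langle\ks(N),[N]\rangle=0$. The normal bundle of $N$ is a line bundle, so $\ks(M)|_N=\ks(N)$. Thus
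\[
\langle\Sq^1\ks(M),[M]\rangle=\langle w_1\ks(M),[M]\rangle=\langle\ks(N),[N]\rangle=0.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:spivak}}\label{sec:proof}

Throughout this section $X$ is a $5$-dimensional Poincar\'e complex, and a \emph{reduction} means a reduction of its Spivak fibration. We use the following facts from \cite{KS,MM}.
\begin{itemize}
\item There are compatible fibrations $BO\to BG\to B(G/O)$ and $B\Top\to BG\to B(G/\Top)$, and the homotopy groups of $BG$ are finite.
\item For $i=1,\dots,5$, both $\pi_i(G/O)$ and $\pi_i(G/\Top)$ are $0,\Z/2,0,\Z,0$. The map $G/O\to G/\Top$ is an isomorphism on $\pi_2$ and multiplication by $2$ on $\pi_4$.
\item The class $\ks$ is additive under Whitney sum, and is nonzero on the bundle over $S^4$ given by a generator of $\pi_4(G/\Top)$.
\item Since $\Top/\PL\simeq K(\Z/2,3)$ and $\PL/O$ is $6$-connected, a stable topological bundle $\xi$ over $X$ lifts to a vector bundle if and only if $\ks(\xi)=0$.
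\end{itemize}

\begin{lemma}\label{lem:top}
If $e_1(X)=0$, then $X$ has a topological reduction.
\end{lemma}

\begin{proof}
As $e_1(X)=0$, the composite $X\to BG\to B(G/O)$ lifts to the $4$-connected cover of $B(G/O)$. Such a lift is classified by an element $o\in H^5(X;\Z)$. Its image in the $4$-connected cover of $B(G/\Top)$ is classified by $2o$, so it suffices to show that $2o=0$.

If $X$ is nonorientable, this holds because $H^5(X;\Z)\cong\Z/2$. Suppose that $X$ is orientable. The map from the $4$-connected cover to $B(G/O)$ is a rational equivalence, so the image of $o$ in $H^5(X;\Q)$ is pulled back from $H^5(BG;\Q)=0$. Since $H^5(X;\Z)\cong\Z$, it follows that $o=0$.
\end{proof}

\begin{lemma}\label{lem:vector}
If $X$ has a topological reduction $\xi$ with $\Sq^1\ks(\xi)=0$, then it has a vector bundle reduction.
\end{lemma}

\begin{proof}
By \eqref{eq:lift}, the class $\ks(\xi)$ has a lift $k\in H^4(X;\Z)$. The $3$-connected cover of $G/\Top$ has a $6$-connected map to $K(\Z,4)$, so $k$ is realised by a map from $X$ to this cover. The resulting topological bundle $\eta$ is fibre homotopy trivial and satisfies $\ks(\eta)=k\bmod 2$. Hence $\xi\oplus\eta$ is a topological reduction with vanishing Kirby--Siebenmann class, and it lifts to a vector bundle.
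\end{proof}

The next lemma lets us pass from Poincar\'e complexes to manifolds.

\begin{lemma}\label{lem:model}
Let $\xi$ be a topological reduction for $X$. Then there are a closed $5$-manifold $P$ and a map $f\colon P\to X$ such that $f$ induces an isomorphism on mod $2$ cohomology and $f^*\xi$ is the stable normal bundle of $P$. If $\xi$ is a vector bundle, then $P$ can be chosen to be smooth.
\end{lemma}

\begin{proof}
By transversality, $\xi$ gives a degree one normal map $P_0\to X$ from a closed manifold, which is smooth if $\xi$ is a vector bundle. Let $\Gamma\subseteq\Z/2$ be the image of the orientation character $w\colon\pi_1(X)\to\Z/2$.

We apply the odd-dimensional homology surgery theorem of Cappell and Shaneson \cite[Section~2]{CS} to the surjection of rings with involution $\Z[\pi_1(X)]\to\Z\Gamma$. It states that our normal map is normally bordant to a $\Z\Gamma$-homology equivalence if and only if the image of its surgery obstruction in $L^h_5(\Z\Gamma,w)$ vanishes. This group is zero, both for the trivial group and for $\Z/2$ with the nontrivial orientation character \cite[Theorem~13A.1]{Wal}.

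So there is a normal map $f\colon P\to X$, in the same category as $P_0$, which is a $\Z\Gamma$-homology equivalence. Its algebraic mapping cone over $\Z\Gamma$ is a bounded below acyclic complex of free modules, and hence is contractible. Tensoring with $\Z/2$ shows that $f$ is an isomorphism on mod $2$ homology and cohomology.
\end{proof}

Since $f^*\xi$ is the normal bundle of $P$, we have
\[
w_i(P)=f^*w_i(X)\qquad\text{and}\qquad\ks(P)=f^*\ks(\xi).
\]

\begin{proof}[Proof of Theorem~\ref{thm:spivak}]
Suppose that $X$ has a vector bundle reduction. Then $e_1(X)=0$. Choose $f\colon P\to X$ as in Lemma~\ref{lem:model}, with $P$ smooth. The pair $(w_1(P),w_2(P))$ is separable by Proposition~\ref{prop:smooth}. By Lemma~\ref{lem:descend}, so is $(w_1(X),w_2(X))$.

Conversely, suppose that $e_1(X)=0$ and that $(w_1(X),w_2(X))$ is separable. Lemma~\ref{lem:top} provides a topological reduction $\xi$. Choose $f\colon P\to X$ as in Lemma~\ref{lem:model}. The pair $(w_1(P),w_2(P))$ is pulled back from a separable pair and so is separable. By Lemmas~\ref{lem:hyper} and~\ref{lem:rochlin},
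\[
f^*\Sq^1\ks(\xi)=\Sq^1\ks(P)=0.
\]
As $f^*$ is injective, $\Sq^1\ks(\xi)=0$. Lemma~\ref{lem:vector} now gives a vector bundle reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ is triangulable. Then $\Sq^1\ks(M)=0$ by \eqref{eq:GS}. Lemma~\ref{lem:vector}, applied to the stable normal bundle of $M$, gives a vector bundle reduction of the Spivak fibration. Theorem~\ref{thm:spivak} then shows that (iv) holds.

Lemma~\ref{lem:hyper} gives (iv)$\,\Rightarrow\,$(iii)$\,\Rightarrow\,$(ii), together with the assertion about smooth manifolds. Finally, (ii) implies (i) by Lemma~\ref{lem:rochlin} and \eqref{eq:GS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
By Theorem~\ref{thm:main} there is a map $M'\to K_1\vee K_2$ representing $(w_1(M'),w_2(M'))$. Its composite with $f$ represents $(w_1(M),w_2(M))$, so the same theorem shows that $M$ is triangulable.
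\end{proof}

\begin{remark}
Separability can fail only on the top cell of a $5$-manifold. Indeed, let $Y$ be a compact $5$-manifold with nonempty boundary. Its double bounds $Y\times[0,1]$, so the characteristic number $w_1\ks$ of the double vanishes. By \eqref{eq:GS} and Theorem~\ref{thm:main}, the pair $(w_1,w_2)$ is separable on the double, and hence on $Y$. This applies in particular to a non-triangulable closed $5$-manifold with an open ball removed.
\end{remark}

\end{document}
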